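\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title{The minimum degree threshold for admissible cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be sufficiently large and let $G$ be a 2-connected graph with at least $k+2$ vertices and minimum degree at least $(k+3)/2$. We prove that
\begin{itemize}
\item[(1)] $G$ has $k$ cycles whose lengths form an arithmetic progression with difference one or two, unless $G$ is bipartite with a part of size at most $k$;
\item[(2)] $G$ has cycles of all even lengths modulo $k$, unless $k$ is odd and $G$ is bipartite with a part of size at most $k$;
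\item[(3)] $G$ has cycles of all lengths modulo $k$ if it is not bipartite.
\end{itemize}
This halves the minimum degree required by Bai, Grzesik, Li and Prorok. The degree bound in (1) is best possible, and in (2) we lower it to the optimal value $k/2+1$. As an application, we prove their conjecture on the maximum number of edges in a graph with no cycle of length $\ell$ modulo $k$, for large odd $k$ and all odd $\ell$ with $3\leq \ell<k$.
\end{abstract}

\section{Introduction}

A basic question in extremal graph theory is which patterns of cycle lengths are forced by a given minimum degree. We write $|C|$ for the length of a cycle or path $C$. A family of cycles, or of paths of length at least two, is \emph{admissible} if the lengths form an arithmetic progression with difference one or two. Gao, Huo, Liu and Ma \cite{GHLM} proved that minimum degree $k+1$ forces $k$ admissible cycles. Bai, Grzesik, Li and Prorok determined what happens for 2-connected graphs when the degree is lowered by one.

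\begin{theorem}[Bai, Grzesik, Li and Prorok \cite{BGLP}]\label{thm:source}
Let $k\geq 4$, and let $G$ be a $2$-connected $n$-vertex graph with $\delta(G)\geq k$, other than $K_{k+1}$ and $K_{k,n-k}$. Then $G$ has $k$ admissible cycles and cycles of all even lengths modulo $k$. If $G$ is not bipartite, then it has cycles of all lengths modulo $k$.
\end{theorem}

For even $k$ and $n\geq k+2$, they also obtained all even lengths modulo $k$ from minimum degree $k-1$. Independently, Luo, Ma and Zhao \cite{LMZ} treated graphs of minimum degree $k$ with no connectivity assumption, and so proved Dean's conjecture for $k\geq 6$.

In this paper we find, for large $k$, exactly how far the degree in Theorem~\ref{thm:source} can be lowered. A subgraph of $K_{k+1}$ or of $K_{k,m}$ has fewer than $k$ cycle lengths. Our main result says that these remain the only exceptions down to about half the degree.

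\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large, and let $G$ be a $2$-connected graph with $\delta(G)\geq (k+3)/2$. Then $G$ has $k$ admissible cycles, unless $G$ has at most $k+1$ vertices or is bipartite with a part of size at most $k$.
\end{theorem}

The degree bound is best possible for both parities of $k$. Put $d=\lceil (k+1)/2\rceil$, take more than $k$ disjoint stars $K_{1,d}$, and join all their leaves to an independent set $S$ of $d-1$ new vertices. This graph is 2-connected and bipartite, has minimum degree $d$, and has more than $k$ vertices in each part. A cycle has at most three vertices between consecutive vertices of $S$. Hence its length is at most $4d-4$, and there are at most $2d-3<k$ cycle lengths.

For lengths modulo $k$ we prove the following two results.

\begin{theorem}\label{thm:evenmod}
Let $k$ be sufficiently large, and let $G$ be a $2$-connected graph with at least $k+2$ vertices and $\delta(G)\geq k/2+1$. Then $G$ has cycles of all even lengths modulo $k$, unless $k$ is odd and $G$ is bipartite with a part of size at most $k$.
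\end{theorem}

\begin{theorem}\label{thm:allmod}
Let $k$ be sufficiently large, and let $G$ be a $2$-connected non-bipartite graph with at least $k+2$ vertices and $\delta(G)\geq (k+3)/2$. Then $G$ has cycles of all lengths modulo $k$.
\end{theorem}

Theorem~\ref{thm:evenmod} is sharp, by the example above for odd $k$ and by $K_{k/2,m}$ for even $k$. The join of $K_d$ and a large independent set has only the cycle lengths $3,\ldots,2d$. So the degree in Theorem~\ref{thm:allmod} is optimal for odd $k$, and exceeds the optimum by at most one for even $k$.

These results come from strengthening classical bounds on the circumference. Let $G$ be 2-connected with $\delta(G)\geq d$ and at least $2d$ vertices. Dirac \cite{Dir} showed that $G$ has a cycle of length at least $2d$, and Voss and Zuluaga \cite{VZ} showed that the cycle can be chosen even. If $G$ is bipartite with parts $A$ and $B$, then Jackson \cite{Jac} found a cycle of length at least $2\min\{|A|,|B|,2d-2\}$. We obtain as many consecutive even lengths as these bounds allow.

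\begin{theorem}\label{thm:bip}
Let $d$ be sufficiently large, and let $G$ be a $2$-connected bipartite graph with parts $A,B$ and $\delta(G)\geq d$. Then $G$ has $\min\{|A|,|B|,2d-2\}-1$ cycles of consecutive even lengths.
\end{theorem}

\begin{theorem}\label{thm:nonbip}
Let $d$ be sufficiently large, and let $G$ be a $2$-connected non-bipartite graph with at least $2d$ vertices and $\delta(G)\geq d$. Then $G$ has
\begin{itemize}
\item[(1)] $2d-3$ admissible cycles;
\item[(2)] $d-1$ cycles of consecutive even lengths;
\item[(3)] $d-2$ cycles of consecutive odd lengths.
\end{itemize}
\end{theorem}

Liu and Ma \cite{LM} obtained $d-1$ consecutive even lengths in bipartite graphs and $\lfloor (d-1)/2\rfloor$ in general. Lin, Wang and Zhou \cite{LWZ} obtained $\lceil (d-1)/2\rceil$ consecutive odd lengths in 2-connected non-bipartite graphs.

Recently Chen, Liu, Wang, Wei and Yang \cite{CLWWY} proved Verstra\"ete's conjecture for large $t$: an $n$-vertex graph with more than $(2t+1)(n-1)/2$ edges has $t$ cycles of consecutive even lengths. A smallest subgraph satisfying this inequality is 2-connected, has minimum degree at least $t+1$, and has at least $2t+2$ vertices. Theorems~\ref{thm:bip} and~\ref{thm:nonbip} show that these three properties already suffice, and so give another proof of the edge bound.

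Let $ex(n,\mathcal C_{\ell\bmod k})$ be the largest number of edges in an $n$-vertex graph with no cycle of length $\ell$ modulo $k$. Four conjectures on this function are posed in \cite{BGLP}, and the two for even $k$ are proved for large $k$ in \cite{CLWWY}. The threshold $(k+3)/2$ is just what we need for the conjecture on odd residues $\ell\geq3$.

\begin{theorem}\label{thm:turan}
Let $k>\ell\geq 3$ be odd integers with $k$ sufficiently large, and put $a=(k+\ell-2)/2$. For every $n\geq 2a+1$,
\[
ex(n,\mathcal C_{\ell\bmod k})=a(n-a),
\]
and $K_{a,n-a}$ is the only extremal graph.
\end{theorem}

Our proofs need $k$ to be very large and do not settle small $k$. The Petersen graph shows that Theorem~\ref{thm:main} fails for $k=3$, while Theorem~\ref{thm:source} gives it for $k=4$.

\begin{conjecture}
Theorem~\ref{thm:main} holds for every $k\geq 4$.
\end{conjecture}

The main step of the proof puts a maximal family of dense subgraphs on one cycle, and then lengthens this cycle in bounded steps until no long path is left outside it. Lengthening a cycle that starts in a dense core is also the strategy of \cite{CLWWY} in their dense case, where the core comes from sublinear expanders and the regularity lemma. We use neither of these tools.

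Section~\ref{sec:pre} collects notation and known results. Section~\ref{sec:cut} treats graphs that a small cut separates into three parts, and Section~\ref{sec:grow} carries out the lengthening in the other graphs. Theorems~\ref{thm:main}, \ref{thm:bip} and~\ref{thm:nonbip} are proved in Section~\ref{sec:adm}, Theorems~\ref{thm:evenmod} and~\ref{thm:allmod} in Section~\ref{sec:mod}, and Theorem~\ref{thm:turan} in Section~\ref{sec:edges}.

\section{Notations and preliminaries}\label{sec:pre}

Graphs are finite and simple. Throughout, $d$ is a sufficiently large integer, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend neither on $d$ nor on the graph. For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$, and let $e(D)$ be the number of edges inside $D$. For a vertex or vertex set $Y$, let $N_D(Y)$ be the set of its neighbors in $D$. On an oriented cycle, $u^+$ and $u^-$ are the successor and predecessor of $u$, and the same notation is applied to sets. A 2-connected graph counts as its own end block.

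We say that a parity $p\in\{0,1\}$ is \emph{available} in $G$ if $p=0$ or $G$ is not bipartite. The sum of admissible progressions with $s$ and $t$ terms, where $s,t\geq2$, is an admissible progression with at least $s+t-1$ terms. It has difference one if either summand does.

\begin{theorem}[Gao, Huo, Liu and Ma \cite{GHLM}; Chiba, Ota and Yamashita \cite{COY}]\label{thm:paths}
Let $m\geq2$, and let $G$ have at least four vertices.
\begin{itemize}
\item[(1)] If $G+xy$ is $2$-connected and at most one vertex other than $x,y$ has degree less than $m+1$, then $G$ has $m$ admissible $(x,y)$-paths.
\item[(2)] If at most two vertices have degree less than $m+1$, then $G$ has $m$ admissible cycles.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $G$ be a graph on $n\geq3$ vertices.
\begin{itemize}
\item[(1)] (Dirac \cite{Dir}) If $G$ is $2$-connected, then it has a cycle of length at least $\min\{n,2\delta(G)\}$.
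\item[(2)] (Bondy \cite{Bon}) If $\delta(G)>n/2$, then $G$ has cycles of all lengths from $3$ to $n$.
\item[(3)] (Brandt, Faudree and Goddard \cite{BFG}) If $G$ is not bipartite and $\delta(G)\geq (n+2)/3$, then $G$ has cycles of all lengths from $4$ to its circumference.
\end{itemize}
\end{theorem}

A graph is \emph{$t$-linked} if any $t$ disjoint pairs of vertices can be joined by disjoint paths. It is \emph{parity-$t$-linked} if the parities of these paths can also be prescribed.

\begin{theorem}\label{thm:link}
Let $t\geq1$.
\begin{itemize}
\item[(1)] (Bollob\'as and Thomason \cite{BT}) Every $22t$-connected graph is $t$-linked.
\item[(2)] (Kawarabayashi and Reed \cite{KR}) A $50t$-connected graph that cannot be made bipartite by deleting $4t-3$ vertices is parity-$t$-linked.
\item[(3)] (Thomassen \cite{Tho}; see also \cite{PTT}) A graph of minimum degree greater than $4t^2$ has a $t$-connected induced subgraph on more than $4t^2$ vertices, at most $2t^2$ of which have a neighbor outside it.
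\end{itemize}
\end{theorem}

\begin{theorem}[Watkins and Mesner \cite{WM}]\label{thm:WM}
If no cycle of a $2$-connected graph $G$ contains the three vertices $y_1,y_2,y_3$, then there are vertex cuts $S_1,S_2,S_3$ of size two and pairwise disjoint components $D_i$ of $G-S_i$ with $y_i\in V(D_i)$.
\end{theorem}

We add three simple lemmas. The first is standard.

\begin{lemma}\label{lem:parity}
Let $G$ be a non-bipartite graph.
\begin{itemize}
\item[(1)] If $G+xy$ is $2$-connected, then $G$ has $(x,y)$-paths of both parities.
\item[(2)] If $G$ is $2$-connected and $B$ is a connected bipartite subgraph with an edge, then $B$ has an \emph{odd ear}: a path $E$ that meets $B$ exactly in its two ends, such that $B\cup E$ is not bipartite.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), take two disjoint paths from $\{x,y\}$ to an odd cycle. For (2), join two vertices of $B$ by a path whose parity disagrees with the bipartition of $B$, and cut it at its vertices in $B$. One of the resulting subpaths is an odd ear.
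\end{proof}

\begin{lemma}\label{lem:shortcut}
Let $\mathcal P$ be a union of $r$ disjoint paths in a graph. Let $X_1,\ldots,X_s$ be disjoint vertex sets, each inducing minimum degree greater than $4r$, and none covered by $\mathcal P$. Suppose that a vertex $w$ outside $\mathcal P$ has more than $4r$ neighbors on $\mathcal P$. Then some subpath of even length at least four can be replaced by a path of length two through $w$, so that still no $X_i$ is covered.
\end{lemma}

\begin{proof}
Choose $4r+1$ neighbors of $w$ on $\mathcal P$. If $w$ is the only uncovered vertex of some $X_i$, choose them in $X_i$. Three of them lie on one path at pairwise even distances. Join the outer two through $w$. This uncovers the middle one.
\end{proof}

A \emph{fragment} of a 2-connected graph $G$ is a nonempty set $D$ with $|N(D)|=2$ and $D\cup N(D)\neq V(G)$. If $N(D)=\{x,y\}$, then both $G[D\cup\{x,y\}]+xy$ and $(G-D)+xy$ are 2-connected. We call $D$ \emph{flexible} if $G[D\cup\{x,y\}]$ has $d-1$ admissible $(x,y)$-paths with difference one. Part (1) below is essentially contained in \cite{BGLP}.

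\begin{lemma}\label{lem:frag}
Let $G$ be $2$-connected with $\delta(G)\geq d$.
\begin{itemize}
\item[(1)] If $G$ has a fragment, then it has $2d-3$ admissible cycles. If it is also non-bipartite, then it has $d-2$ cycles of consecutive odd lengths.
\item[(2)] If $G$ has no $d-1$ cycles of consecutive even lengths, then every fragment is flexible and there are no three disjoint fragments.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a fragment with $N(D)=\{x,y\}$. By Theorem~\ref{thm:paths}, each of $G_1=G[D\cup\{x,y\}]$ and $G_2=G-D$ has $d-1$ admissible $(x,y)$-paths.

(1) These paths combine into $2d-3$ admissible cycles. If one family has difference one, the lengths are consecutive and at least $d-2$ of them are odd. Suppose that both have difference two. If some $G_i$ is not bipartite, use Lemma~\ref{lem:parity} to close the other family into odd cycles. If both are bipartite but $G$ is not, then all the combined cycles are odd.

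(2) By Theorem~\ref{thm:paths}(2), $G_2$ is not bipartite, so it has $(x,y)$-paths of both parities. Hence the family in $G_1$ cannot have difference two, and $D$ is flexible.

Suppose that $D_1,D_2,D_3$ are disjoint fragments, of minimum total size. No edge joins two of them. Indeed, if $1\leq |N(D_2)\cap D_1|\leq |N(D_1)\cap D_2|$, say, then $D_1\setminus N(D_2)$ is a smaller fragment. Replace each $D_i$ by a vertex $y_i$ adjacent to the two vertices of $N(D_i)$. The new graph is 2-connected, so it has a cycle through $y_1$ and $y_2$. A cycle through all three $y_i$ would give $3d-5$ consecutive cycle lengths in $G$, which is impossible. So two paths from $y_3$ to this cycle create three internally disjoint paths with common ends, each containing one $y_i$.

In $G$, each of these three paths can take $d-1$ consecutive lengths. For two of them the least of these lengths have the same parity. Thus $G$ has all cycle lengths from $b$ to $b+2d-4$ for some even $b$, a contradiction.
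\end{proof}

\section{Small cuts with three components}\label{sec:cut}

In this section, a \emph{piece} is a 50-connected subgraph with at least $d-O(1)$ vertices, all but $O(1)$ of which have degree at least $d-O(1)$ in it. A subgraph is \emph{rich} if it is 2-connected and all but at most one of its vertices have degree at least $d-O(1)$ in it. An end block of a graph of minimum degree $d-O(1)$ is rich. By Theorem~\ref{thm:link}(3), every graph of minimum degree $d-O(1)$ contains a piece, and hence so does every rich subgraph.

A cycle \emph{passes through} a rich subgraph $B$ if it contains a nontrivial path of $B$ and no other vertex of $B$. By Theorem~\ref{thm:paths}, this path can be replaced by any one of $d-O(1)$ admissible paths of $B$.

\begin{lemma}\label{lem:close}
Let $F$ be a piece. Let $R$ consist of one or two disjoint nontrivial paths with all ends in $F$, and with at most one further vertex in $F$. Then there is a cycle $C$ with $R\subseteq C\subseteq R\cup F$ that passes through a rich subgraph of $F-V(R)$.
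\end{lemma}

\begin{proof}
Delete the further vertex from $F$, if there is one. Let $X$ be the set of vertices of degree at least $d-O(1)$ from the definition of a piece. By Theorem~\ref{thm:link}(1), we can close $R$ into a cycle by a union $\mathcal P$ of one or two disjoint paths of $F$ that misses a vertex of $X$. Choose such a $\mathcal P$ as short as possible. By Lemma~\ref{lem:shortcut}, the graph $F[X]-V(\mathcal P)$ has minimum degree $d-O(1)$, so it contains a rich subgraph $B$.

By Menger's theorem, $F$ has $\min\{3,|V(\mathcal P)|\}$ disjoint paths from $B$ to $\mathcal P$. Two of them end on the same path of $\mathcal P$. Reroute that path along them through $B$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $G$ be $2$-connected with $\delta(G)\geq d$, and suppose that deleting some $O(1)$ vertices leaves at least three components.
\begin{itemize}
\item[(1)] $G$ has $d-1$ cycles of consecutive even lengths.
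\item[(2)] If $G$ is $3$-connected, then it has $2d$ admissible cycles. If it is also non-bipartite, then it has $d$ cycles of consecutive odd lengths.
\end{itemize}
\end{lemma}

\begin{proof}
A 3-connected graph has no fragment. So by Lemma~\ref{lem:frag}(2) we may assume, for both parts, that all fragments are flexible and that no three are disjoint.

The three components contain disjoint pieces $F_1,F_2,F_3$. Form $G^+$ by adding, for each $i$, a vertex $y_i$ joined to all of $F_i$. Every cut of size two in $G^+$ lies in $V(G)$, and each component that it leaves meets $V(G)$. Hence Theorem~\ref{thm:WM} gives a cycle of $G^+$ containing $y_1,y_2,y_3$.

For $i=1,2,3$ in turn, we replace $y_i$ by a passage through a rich subgraph $B_i\subseteq F_i$. The vertices of $F_i$ cut the current cycle into segments, one of which has $y_i$ as its only inner vertex. Each $y_j$ with $j>i$, and each passage through $B_j$ with $j<i$, lies inside another segment. Apply Lemma~\ref{lem:close} to $F_i$ and the union of these one or two other segments.

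We end with a cycle of $G$ passing through $B_1,B_2,B_3$, and so with $3d-O(1)\geq2d$ admissible cycles. If one of the three path families has difference one, the lengths are consecutive and we are done. Otherwise, if some $B_i$ is not bipartite, we choose the parity inside it and use the other two families. This gives $2d-O(1)$ consecutive lengths of each parity. So assume that all $B_i$ are bipartite.

We first find the even cycles. If there are three disjoint $(B_1,B_2)$-paths, then two of them lie on an even cycle passing through $B_1$ and $B_2$, which suffices. Otherwise Menger's theorem gives a fragment $D$ disjoint from $B_1$. Join $N(D)$ to $B_1$ by two disjoint paths in $G-D$. Since $D$ is flexible and the family in $B_1$ has difference two, we obtain $3d-O(1)$ consecutive cycle lengths.

Now let $G$ be 3-connected and non-bipartite. Choose pieces $F_1'\subseteq B_1$ and $F_2'\subseteq B_2$. It suffices to find an odd cycle passing through a rich subgraph of each. If two disjoint $(F_1',F_2')$-paths form a non-bipartite graph with $F_1'\cup F_2'$, then two applications of Lemma~\ref{lem:close} give such a cycle. Assume that there are no such paths, and take three disjoint $(F_1',F_2')$-paths $P_1,P_2,P_3$. Their union with $F_1'\cup F_2'$ is bipartite, so it has an odd ear $E$.

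Both ends of $E$ lie in the same $F_i'$, say in $F_1'$. Otherwise $E$ extends along at most two of the $P_j$ to an $(F_1',F_2')$-path disjoint from the third, contrary to our assumption. Number the paths so that $P_1\cup P_2$ contains at most one end of $E$, and join $P_1$ to $P_2$ inside $F_2'$ to form a path $P$. Apply Lemma~\ref{lem:close} to $F_1'$ and $E\cup P$. Then apply it to $F_2'$ and the segment of the resulting cycle that runs outside $F_2'$. The final cycle consists of $E$ and a path in the bipartite union, so it is odd.
\end{proof}

\section{Lengthening a cycle}\label{sec:grow}

Let $\gamma>0$ be a small absolute constant, to be fixed in the next lemma. A \emph{spot} in $G$ is a pair $(H,v)$, where $H$ is a bipartite subgraph of $G-v$ such that one part of $H$ lies in $N(v)$, $\delta(H)\geq\gamma d$, and
\begin{equation}\label{eq:cut}
e_H(S,S')\geq \gamma|S||S'|\quad\text{for every partition }(S,S')\text{ of }V(H).
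\end{equation}
Here $e_H(S,S')$ counts the edges of $H$ between $S$ and $S'$. We call $v$ the \emph{hub}, and count it as a vertex of the spot. The following proof combines a rooted form of Mader's contraction argument \cite{Mad}, distance layers as used by Verstra\"ete \cite{Ver}, and P\'osa's rotations \cite{Pos}.

\begin{lemma}\label{lem:spot}
Let $G$ be $2$-connected and let $p$ be an available parity. If $G$ has no $2d$ cycles of consecutive lengths of parity $p$, then every subgraph of minimum degree at least $d/8$ contains a spot.
\end{lemma}

\begin{proof}
The subgraph contains a bipartite graph of minimum degree at least $d/16$. Let $B$ be an end block of it. Let $x,y$ be the ends of an edge of $B$ if $p=0$, and of an odd ear of $B$ if $p=1$. Then $B$ has no $2d$ admissible $(x,y)$-paths. From now on we work in $B$.

Put $a=d/40$. Consider triples $(X,Y,D)$ of disjoint vertex sets, where $X$ is the vertex set of a path from $x$ to some vertex $x'$, the sets $Y\ni y$ and $D\neq\emptyset$ induce connected graphs, and $x'\in N(D)\subseteq Y\cup\{x'\}$. Give such a triple the weight
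\[
e(D)+|N_D(x')|+|N_D(Y)|.
\]
Some triple has weight at least $a|D|$: take $X=\{x\}$, $Y=\{y\}$, and a component of $B-\{x,y\}$ containing a vertex of degree at least $d/16$. Among the triples of weight at least $a|D|$, choose one with $D$ smallest. The set $A=N_D(Y)$ is nonempty, because $B$ is 2-connected.

Suppose that some $u\in A$ has at most $a-3$ neighbors in $A$. Each component $D'$ of $D-u$ gives a new triple. If $x'$ has a neighbor in $D'$, add $u$ to $Y$. Otherwise, extend the path $X$ through $D\setminus D'$ to $u$. In both cases the new weight is at least $e(D')+|N_{D'}(x')|+|N_{D'}(Y\cup\{u\})|$. These weights sum to at least
\[
a|D|-2-|N_A(u)|>a(|D|-1),
\]
so some $D'$ contradicts the choice of $D$. Hence a component $K$ of $B[A]$ has minimum degree at least $a-3$.

Extend $X$ through $D$ until it first meets $K$, say at $z$. Let $L_i$ be the set of vertices at distance $i$ from $z$ in $K$. By averaging, some $K[L_i\cup L_{i+1}]$ has average degree at least $(a-3)/2$, and so has a subgraph $K'$ with $\delta(K')\geq d/200$. Let $P=u_0\ldots u_m$ be a longest path of $K'$. For each $u_j\in L_i$, follow $X$ to $z$, a shortest path of $K$ to $u_j$, the path $P$ to $u_m$, and a fixed path through $Y$ to $y$. These $(x,y)$-paths are admissible, so $P$ has at most $4d$ vertices.

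If $u_0u_j\in E(K')$, then $u_{j-1}$ is an end of a longest path of $K'$ with vertex set $V(P)$, so all its neighbors in $K'$ lie on $P$. Thus $V(P)$ spans $\Omega(d^2)$ edges and contains a subgraph of minimum degree $\Omega(d)$. Pick a vertex $v$ of this subgraph. Its edges that meet $N(v)$ and avoid $v$ form a bipartite graph $H_0$ with at most $4d$ vertices, $\Omega(d^2)$ edges, and one part in $N(v)$.

Choose $H\subseteq H_0$ to maximize $\lambda=e(H)/h^{3/2}$, where $h=|V(H)|$. Then $\lambda=\Omega(\sqrt d)$ and $\lambda^2\leq h\leq4d$. For a partition $(S,S')$ with $|S|=s$,
\[
e_H(S,S')\geq\lambda\bigl(h^{3/2}-s^{3/2}-(h-s)^{3/2}\bigr)\geq\lambda s(\sqrt h-\sqrt s)\geq\frac{\lambda}{2\sqrt h}\,s(h-s).
\]
For a small enough absolute constant $\gamma$, this gives \eqref{eq:cut}, and the case $s=1$ gives $\delta(H)\geq\gamma d$.
\end{proof}

Put $r_0=\lceil5/\gamma\rceil$ and $\kappa=10^4r_0$. Call $G$ \emph{cohesive} if it is 2-connected, $\delta(G)\geq d$, all its fragments are flexible, and deleting fewer than $2\kappa$ vertices always leaves at most two components.

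\begin{lemma}\label{lem:ring}
Let $G$ be cohesive and let $p$ be an available parity. There is a set $Z$ of $O(1)$ vertices with the following property. If $M$ is a matching in $G-Z$ with $1\leq|M|\leq r_0$, and $W$ is a set of at most $2r_0$ vertices outside $Z\cup V(M)$, then $G-W$ has a cycle of parity $p$ containing $M$.
\end{lemma}

\begin{proof}
If $G$ is $\kappa$-connected, put $G_1=G$ and $Z_0=\emptyset$. Otherwise take a cut $Z_0$ of size less than $\kappa$. Since $G$ is cohesive, $G-Z_0$ has two components, both $\kappa$-connected. Add each vertex of $Z_0$ to a component in which it has at least $d/3$ neighbors. In either case $G$ is partitioned into one or two $\kappa$-connected induced subgraphs $G_j$ of minimum degree at least $d/3$. Call an edge between $G_1$ and $G_2$ \emph{crossing}. Every crossing edge meets $Z_0$.

Suppose first that some $G_j$ cannot be made bipartite by deleting $10r_0$ vertices. Fix two disjoint edges, both crossing if there are two parts, and let $Z$ consist of $Z_0$ and their ends. By Theorem~\ref{thm:link}, after deleting $W$ each part is $(r_0+2)$-linked and one is parity-$(r_0+2)$-linked. So the two edges and $M$ can be joined into a cycle of parity $p$.

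Now suppose that each $G_j$ becomes bipartite after deleting a set $Z_j$ of at most $10r_0$ vertices. Properly 2-color $G_j-Z_j$, and give each vertex of $Z_j$ the color opposite to that of at least $d/7$ of its neighbors in $G_j-Z_j$. The properly colored edges of $G_j$ form a spanning $(\kappa-10r_0)$-connected bipartite graph $B_j$. Call an edge of $G$ \emph{odd} if its ends have the same color. The parity of a cycle is that of its number of odd edges.

We claim that some cycle $C$ of parity $p$ has an edge in each $B_j$ and at most four crossing edges. If there is one part, take a cycle of $B_1$ or close an odd edge by a path of $B_1$.

Next let there be three disjoint crossing edges. Any two of them can be closed into a cycle by paths in $B_1$ and $B_2$, and some pair gives an even cycle. If $p=1$ and no pair gives an odd cycle, we may swap the colors in $G_2$ so that none of the three is odd. As $G$ is not bipartite, it has an odd edge $e$, which is disjoint from one of the three edges, say $e_1$. If $e$ is crossing, close $e$ and $e_1$ into a cycle. Otherwise use $e$, $e_1$ and another of the three edges.

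In the remaining case, two vertices $x,y$ cover all crossing edges, by K\"onig's theorem. Then both sets $V(G_j)\setminus\{x,y\}$ are flexible fragments. So they carry $(x,y)$-paths of length at least $d-1$ that form a cycle of parity $p$. Only $O(1)$ edges of this cycle lie outside $B_1\cup B_2$. This proves the claim.

Keep the edges of $C$ that lie in no $B_j$; there are at most $40r_0+4$ of them. If there are none, keep one arbitrary edge. Let $Z$ consist of their ends and all the sets $Z_j$, including $Z_0$. The other edges of $C$ form disjoint paths, at least one in each $B_j$. By Theorem~\ref{thm:link}(1), we can replace these by disjoint paths in $B_j-W$ with the same ends, avoiding the other ends of kept edges, so that one path in each $B_j$ runs through all edges of $M$ in $B_j$. The parity of the cycle does not change.
\end{proof}

The next lemma is the main step of the paper.

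\begin{lemma}\label{lem:grow}
There is an absolute constant $c$ with the following property. Let $G$ be cohesive, let $p$ be an available parity, and suppose that $G$ has no $2d$ cycles of consecutive lengths of parity $p$. Then there are a cycle $C$ of parity $p$ and a subgraph $R\subseteq C$ on at most $c$ vertices such that
\begin{itemize}
\item[(a)] $G$ has cycles of all lengths of parity $p$ in $[c,|C|]$, and of all even lengths in $[4,c]$;
\item[(b)] $G-V(C)$ has no path of length $c$;
\item[(c)] no cycle of length $|C|+2$ contains $R$ and all but at most ten vertices of $C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the constants
\[
\eta=\frac{\gamma^2}{10},\qquad g=\Bigl\lceil\frac{20}{\eta}\Bigr\rceil,\qquad m=\Bigl\lceil\frac{9}{\eta}\Bigr\rceil,\qquad \Lambda=\Bigl\lceil\frac{16}{\gamma}\Bigr\rceil,
\]
together with $L=2m(\Lambda+1)g$ and $\theta=(2m+1)(L+1)$.

Let $Z$ be as in Lemma~\ref{lem:ring}. Take disjoint spots $(H_1,v_1),\ldots,(H_r,v_r)$ in $G-Z$, with $r\leq r_0$ as large as possible. By Lemma~\ref{lem:spot}, $r\geq1$. Choose an edge $a_ib_i$ of each $H_i$, with $a_i$ in the part contained in $N(v_i)$. By Lemma~\ref{lem:ring}, some cycle of parity $p$ contains these edges, avoids the hubs, and misses a vertex of each $H_i$. Let $C_0$ be a shortest such cycle, and let $\mathcal P$ be the union of the $r$ paths left after deleting the edges $a_ib_i$. By Lemma~\ref{lem:shortcut},
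\begin{equation}\label{eq:thin}
\text{every vertex outside $C_0$, other than a hub, has at most $4r$ neighbors on $C_0$.}
\end{equation}
Together with \eqref{eq:cut}, this shows that $C_0$ has at most $4r/\gamma$ vertices in each $H_i$.

Put $q=\lceil\gamma d/2\rceil$. In each $H_i$, greedily choose a path $y^i_0y^i_1\ldots y^i_{2q-1}$ that meets $C_0$ only in $y^i_0=b_i$. For $1\leq j\leq q$, replacing $a_ib_i$ by $a_iv_iy^i_{2j-1}\ldots y^i_0$ adds $2j$ to the length. So $G$ has cycles of lengths $|C_0|,|C_0|+2,\ldots,|C_0|+2rq$. Let $C_1$ be the last of these, where $j=q$ in every spot. Our hypothesis gives $rq<2d$, and hence $r<r_0$. By Lemma~\ref{lem:spot} and the maximality of $r$,
\begin{equation}\label{eq:max}
\text{every subgraph of minimum degree at least $d/8$ meets $Z$ or one of the $r$ spots.}
\end{equation}
The cycles $v_1y^1_1\ldots y^1_{2j-1}v_1$ provide all even lengths from $4$ to $2q$.

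Let $R$ consist of $\mathcal P$, the edges $a_iv_i$, and the path $v_1y^1_{2q-1}\ldots y^1_{2q-1-4L}$. Then $R$ is a union of $r$ disjoint paths and has $O(1)$ vertices outside $C_0$. Using a chord at $v_1$, any cycle containing $R$ can be shortened by any even amount up to $4L$.

Call a cycle $C$ \emph{good} if it has parity $p$ and contains $R$, all lengths of parity $p$ from $|C_0|$ to $|C|$ occur in $G$, and
\[
|V(C)\cap V(H_i)|\geq\frac{\gamma d}{2}-\frac{|C|-|C_0|}{\Lambda}\quad\text{for all }i.
\]
The cycle $C_1$ is good. Let $C$ be a longest good cycle, fix an orientation of it, and put $Q=G-V(C)$. By hypothesis $|C|-|C_0|<4d$, so $C$ has at least $\gamma d/4$ vertices in each $H_i$. Call the components of $C-V(R)$ \emph{arcs}. There are at most $r$ arcs, with fewer than $4d$ vertices in total.

Let $T_0$ be the set of vertices of $Q$ with at least $\eta d$ neighbors on the arcs. For $0\leq j<L$, let $T_{j+1}$ be the set of vertices of $Q$ outside $T_0\cup\dots\cup T_j$ with at least $\theta$ neighbors in $T_j$. Put $T=T_0\cup\dots\cup T_L$.

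\begin{claim}\label{cl:path}
$G[T]$ has no path of length $L$.
\end{claim}

\begin{proof}
Suppose that $P$ is such a path. Choose $2m$ vertices of $P$ at pairwise distance at least $(\Lambda+1)g$ along $P$. From each of them, descend through the sets $T_j$ to $T_0$. By the choice of $\theta$, the descending paths can be chosen disjoint, each meeting $P$ only in its first vertex. Together with $P$ they form a tree. Among their $2m$ ends in $T_0$, choose $m$ in the same color class of the tree. The distances between these $m$ vertices in the tree are even and lie between $(\Lambda+1)g$ and $3L$.

Let $t$ be one of them. Call a neighbor $z$ of $t$ on an arc \emph{useful} for $t$ if $t$ has a later neighbor $z'$ on the same arc, at even distance at most $g$ from $z$. Within one parity class of one arc, the neighbors that are not useful are more than $g$ apart. So there are at most $2(4d/g+r)\leq\eta d/2$ of them in all, and $t$ has at least $\eta d/2$ useful neighbors.

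Since $m\eta d/2>4d$, some $z$ is useful for two of the chosen vertices, say $t$ and $t'$. Let $z'$ be the corresponding later neighbor of $t'$. Replace the part of the arc from $z$ to $z'$ by the path $zt\ldots t'z'$ through the tree. This removes fewer than $g$ vertices and increases the length by an even number between $\Lambda g$ and $3L$. The new cycle contains $R$, so shortening it gives the intermediate lengths of parity $p$. It is therefore good, a contradiction.
\end{proof}

\begin{claim}\label{cl:all}
$T=V(Q)$.
\end{claim}

\begin{proof}
Suppose that $U=V(Q)\setminus T$ is nonempty. By Claim~\ref{cl:path}, $T_L=\emptyset$. A vertex of $U$ has fewer than $\eta d$ neighbors on the arcs, fewer than $L\theta$ in $T$, and $O(1)$ in $R$ by \eqref{eq:thin}. So it has fewer than $2\eta d$ neighbors outside $U$.

Each $H_i$ has at least $\gamma d/4$ vertices outside $U$. If $U$ met $H_i$, then \eqref{eq:cut} would give a vertex of $U$ with at least $\gamma^2d/4>2\eta d$ neighbors outside $U$. Thus $U$ avoids all the spots, and $G[U\setminus Z]$ contradicts \eqref{eq:max}.
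\end{proof}

\begin{claim}\label{cl:short}
$|C_0|=O(1)$.
\end{claim}

\begin{proof}
Only $O(1)$ vertices of $C_0$ lie in $Z$ or in a spot. By \eqref{eq:max}, $V(C_0)$ spans at most $(d/8+O(1))|C_0|$ edges. So at least half of its vertices have at least $d/4$ neighbors outside $C_0$. By \eqref{eq:thin}, the vertices of $C-V(C_0)$ other than the hubs send at most $16rd$ edges to $C_0$. Hence at least $|C_0|/2-O(1)$ vertices of $C_0$ have a neighbor in $Q$.

By Claim~\ref{cl:all}, each of these vertices is joined to at least $\eta d$ vertices of the arcs by paths of length at most $L+2$ through $Q$. So one vertex $z$ of an arc is joined in this way to at least $\eta|C_0|/8-O(1)$ of them. Attach them as leaves, at depth at most $L+2$, to a breadth-first search tree of $G[V(Q)\cup\{z\}]$ rooted at $z$.

Classify these leaves by their path in $\mathcal P$, and by the parity of their depth plus their position on that path. There are at most $2r$ classes. If $|C_0|$ exceeds a suitable constant, two leaves of one class are more than $2L+4$ apart on their path. Replace the subpath between them by the path in the tree. This shortens $C_0$ and keeps its parity. The new cycle avoids the hubs and has $O(1)$ vertices in each $H_i$, contrary to the choice of $C_0$.
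\end{proof}

For a large enough constant $c$, Claim~\ref{cl:short} gives $|V(R)|\leq c$ and (a), while Claims~\ref{cl:path} and~\ref{cl:all} give (b). Since $Q$ has no path of length $L$ and $\delta(H_i)\geq\gamma d$, the cycle $C$ has at least $\gamma d-L$ vertices in each $H_i$. A cycle as in (c) would therefore be good and longer than $C$. This proves (c).
\end{proof}

\section{Admissible cycles}\label{sec:adm}

We begin with bipartite graphs. Once the paths outside a cycle have bounded length, the cycle can be lengthened by exactly two.

\begin{lemma}\label{lem:step}
Let $b$ be a constant and let $d$ be large in terms of $b$. Let $C$ be a cycle in a bipartite graph $G$ with $|C|\leq4d-6$. Suppose that $Q=G-V(C)$ meets both parts, has no path of length $b$, and consists of vertices of degree at least $d$ in $G$. Then $G$ has a cycle $C'$ of length $|C|+2$ that contains all but at most three vertices of $C$. Moreover, each edge of $C$ not in $C'$ lies on a subpath of $C$ of length at most four whose ends have neighbors in $Q$.
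\end{lemma}

\begin{proof}
Suppose not. For $x\in V(Q)$, write $N_x$ for the set of its neighbors on $C$. Each part of $G$ has at most $2d-3$ vertices on $C$. We record three facts.
\begin{itemize}
\item[(i)] If $x,y\in V(Q)$ lie in different parts, then $|N_x^+\cap N_y|\leq1$. Otherwise replace two edges $uu^+$ and $ww^+$ of $C$ by the paths $uxw$ and $u^+yw^+$.
\item[(ii)] If $xy\in E(Q)$, then $N_y$ is disjoint from $N_x^+\cup N_x^-$. Otherwise insert $xy$ into an edge of $C$.
\item[(iii)] If $xwy$ is a path of $Q$, then $N_x^{++}\cap N_y=\emptyset$. Otherwise put $xwy$ in place of one vertex of $C$.
\end{itemize}
By (i) and the degree condition, $Q$ has an edge. By (ii), no component of $Q$ is a single edge. So $Q$ has a path on three vertices.

Call a vertex \emph{low} if its degree in $Q$ is at most $2b+2$, and \emph{high} otherwise. A low vertex $x$ has $|N_x|\geq d-O(1)$. If $xwy$ were a path of low vertices, then $N_x^+$, $N_w$ and $N_y^-$ would be three disjoint sets of this size in one part, which is impossible. Hence $Q$ has a high vertex.

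Take a depth-first search forest of $Q$. Each vertex has fewer than $b$ proper ancestors, and every edge of $Q$ joins a vertex to one of its ancestors. Let $w$ be a high vertex with no high proper descendant. Then $w$ has a set $X$ of at least $b+3$ neighbors that are descendants of $w$, and so are low. For distinct $x,y,z\in X$, both $N_x$ and $N_y$ avoid $N_z^{++}$, by (iii). Thus $N_x$ and $N_y$ differ in $O(1)$ elements.

By (iii) again, all but at most one $x\in X$ satisfy $|N_x|\leq d-2$, and so have a neighbor $w_x\neq w$ in $Q$. For $y\in X\setminus\{x\}$, the sets $N_x^+$, $N_y^-$ and $N_{w_x}$ lie in one part and have pairwise intersections of size $O(1)$. So $w_x$ is high, and it must be a proper ancestor of $w$. Consequently $w_x=w_y$ for two distinct vertices $x,y\in X$.

Take a third vertex $z\in X$. Both $N_z^{++}$ and $N_y^{--}$ avoid $N_x$, so they intersect. Hence some subpath of $C$ of length four runs from a neighbor of $z$ to a neighbor of $y$. Replace its three inner vertices by the path $zwxw_xy$. This gives the required cycle, a contradiction.
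\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bip}]
Put $\nu=\min\{|A|,|B|,2d-2\}$. Admissible cycles in a bipartite graph have consecutive even lengths, so we may assume that $G$ has no $2d-3$ admissible cycles. By Lemmas~\ref{lem:frag} and~\ref{lem:three}, $G$ is 3-connected and cohesive. Let $C$, $R$ and $c$ be given by Lemma~\ref{lem:grow} with $p=0$. All even lengths from $4$ to $|C|$ occur.

At most $9c$ vertices of $C$ lie within distance four of $R$ along $C$. Temporarily delete the edges from these vertices to $G-V(C)$. If $|C|<2\nu-36c$, then Lemma~\ref{lem:step}, with $d-9c$ in place of $d$, gives a cycle that contains $R$ and contradicts Lemma~\ref{lem:grow}(c). Hence $|C|\geq2\nu-36c$.

Now apply Lemma~\ref{lem:step} in $G$ repeatedly, as long as the length is less than $2\nu$. There are at most $18c$ steps, and each puts at most three new vertices outside the cycle. So paths outside the cycle have length $O(1)$ throughout, and the lemma remains applicable. We obtain all even lengths from $4$ to $2\nu$.
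\end{proof}

For non-bipartite graphs, we show that the lengthening can stop near $2d$ only if $G$ has a small vertex cover. That case is then handled directly.

\begin{lemma}\label{lem:stable}
In Lemma~\ref{lem:grow}, suppose that $G$ has at least $3d-1$ vertices and $|C|\leq2d+2c$. Then $G$ has a vertex cover of size at most $d+O(1)$.
\end{lemma}

\begin{proof}
The graph $Q=G-V(C)$ has at least $d-O(1)$ vertices. By (b) it has at most $c|V(Q)|$ edges, so at least half of its vertices have degree at most $4c$ in $Q$. Call these vertices \emph{low}, and call the edges of $C$ outside $R$ \emph{free}. By (c), any two distinct vertices $t,x$ of $Q$ satisfy the following.
\begin{itemize}
\item[(i)] They cannot be inserted into two distinct free edges.
\item[(ii)] At most one free edge $uu^+$ has $tu,xu^+\in E(G)$.
\end{itemize}
For (ii), use the same exchange as in (i) of the previous lemma.

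By (i), some low vertex $t$ is adjacent to both ends of at most one free edge. Let $S$ be its neighborhood on $C$. Then $|S|\geq d-4c$ and $|S\cap S^+|=O(1)$. It follows that $|S|=d+O(1)$, and that each of $S\cup S^+$ and $S\cup S^-$ misses only $O(1)$ vertices of $C$. By (ii), every low vertex is adjacent to all but $O(1)$ vertices of $S$.

Fix a set $X$ of eight low vertices, including $t$. Let $I$ be the set of vertices $u\in V(C)\setminus(S\cup V(R))$ such that $u^-$ and $u^+$ are adjacent to all of $X$. Then $S\cup I$ misses only $O(1)$ vertices of $C$. Vertices of $I$ can be taken off $C$ by putting distinct vertices of $X$ in their places. This keeps both $R$ and the length.

Let $J=G[I\cup V(Q)]$. Every vertex of $J$ has at most one neighbor in $I$. For $t$ this is clear, and for the other vertices of $Q$ it follows from (ii). For a vertex of $I$, first replace it by a vertex of $X\setminus\{t\}$ and then argue as for (ii).

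Call a vertex of $J$ \emph{full} if it has at least $0.9d$ neighbors in $S$. For any two full vertices $f,f'$, at least $0.7d$ vertices $u\in I$ satisfy $fu^-,f'u^+\in E(G)$. Suppose that $J$ contains a path of length two with full ends, or two disjoint edges with full ends. Take their vertices off $C$ where necessary, using other vertices of $X$. Then put the path, or each of the two edges, in place of a suitable vertex of $I$. This contradicts (c), so $J$ contains neither configuration.

In particular, each vertex of $J$ has at most one full neighbor in $J$. A vertex that is not full therefore has at least $0.1d-O(1)$ neighbors in $Q$ that are not full. As $Q$ has no long path, all vertices of $J$ are full. Hence $J$ has no two disjoint edges, and $V(C)\setminus I$ together with at most two more vertices is a vertex cover.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $G$ be a non-bipartite graph with at least $3d-1$ vertices, $\delta(G)\geq d$, and a vertex cover of size at most $d+O(1)$. Then $G$ has cycles of all lengths from $4$ to $2d$.
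\end{lemma}

\begin{proof}
Let $S$ be a minimum vertex cover, and let $T$ be a set of $\lceil3d/2\rceil$ vertices outside $S$. Let $S'\subseteq S$ and $d'\in\{d-2,d-1\}$, and let $f,f'$ be distinct vertices outside $S'$. Suppose that every vertex of $T\cup\{f,f'\}$ has at least $d'$ neighbors in $S'$. We claim that for $1\leq j\leq d'$ there is an $(f,f')$-path of length $2j$ with all inner vertices in $S'\cup T$.

Every vertex of $T\cup\{f,f'\}$ misses $O(1)$ vertices of $S'$. So all but $b=O(1)$ vertices of $S'$ are \emph{typical}, meaning that they miss at most $d/10$ vertices of $T$. Call a vertex of $S'$ \emph{usable} if it has at least $2b+2$ neighbors in $T$. The other vertices of $S'$ have $O(1)$ neighbors in $T$ altogether. So some vertex of $T$ has only usable neighbors in $S'$, and there are at least $d'$ usable vertices.

Choose typical neighbors of $f$ and of $f'$, equal if and only if $j=1$. Extend them to a set of $j$ usable vertices, taking typical vertices first. Greedily make each chosen non-typical vertex the middle of its own path of length four, whose ends are further chosen typical vertices and whose other two vertices lie in $T\setminus\{f,f'\}$. Any two typical vertices have at least $1.3d$ common neighbors in $T$. So all these parts can be joined into one path by distinct unused vertices of $T$. This proves the claim.

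Take $s\in S$ with two neighbors $f,f'\in T$. The claim with $S'=S\setminus\{s\}$ and $d'=d-1$ gives the even lengths $4,\ldots,2d$.

Since $G$ is not bipartite, $S$ contains an edge $ww'$. By the minimality of $S$, both $w$ and $w'$ have neighbors outside $S$. If they have distinct such neighbors $f$ and $f'$, then $S'=S\setminus\{w,w'\}$ and $d'=d-2$ give the odd lengths $5,\ldots,2d-1$. Otherwise $w$ has exactly one neighbor $f$ outside $S$. Then $f'=w$, $S'=S\setminus\{w\}$ and $d'=d-1$ give the odd lengths $3,\ldots,2d-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nonbip}]
All three statements hold if $G$ has cycles of all lengths from $4$ to $2d$, so assume that it does not. By Theorem~\ref{thm:dense}(1) and (3), $G$ has at least $3d-1$ vertices.

If $G$ has a fragment, then (1) and (3) follow from Lemma~\ref{lem:frag}(1). For (2), Lemma~\ref{lem:frag}(2) lets us assume that all fragments are flexible. Whether or not $G$ has a fragment, Lemma~\ref{lem:three} now gives the statements still needed, unless $G$ is cohesive.

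Let $G$ be cohesive and let $p\in\{0,1\}$. If $G$ has no $2d$ cycles of consecutive lengths of parity $p$, then Lemma~\ref{lem:grow} applies. By Lemmas~\ref{lem:stable} and~\ref{lem:cover}, its cycle has length greater than $2d+2c$. So all lengths of parity $p$ in $[c,2d+2c]$ occur. In either case $G$ has at least $d$ consecutive lengths of parity $p$, which proves (2) and (3). Finally, either one parity supplies $2d$ admissible cycles, or all lengths in $[c,2d+2c]$ occur. This proves (1).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Put $d=\lceil(k+3)/2\rceil$, so that $2d-3\geq k$, and let $G$ have $n\geq k+2$ vertices. If $G$ is bipartite and both parts have more than $k$ vertices, use Theorem~\ref{thm:bip}. If $G$ is not bipartite and $n\geq2d$, use Theorem~\ref{thm:nonbip}(1). If $n<2d$, then Theorem~\ref{thm:dense}(2) gives $n-2\geq k$ consecutive lengths.
\end{proof}

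\section{Cycles of lengths $\ell$ modulo $k$}\label{sec:mod}

\begin{proof}[\bf Proof of Theorems~\ref{thm:evenmod} and~\ref{thm:allmod}]
If $k$ is odd, then both degree conditions read $\delta(G)\geq(k+3)/2$, and $k$ admissible cycles represent all residues modulo $k$. So both results follow from Theorem~\ref{thm:main}.

Let $k$ be even. Then $k/2$ consecutive lengths of one parity represent all residues of that parity. For Theorem~\ref{thm:evenmod}, apply Theorem~\ref{thm:bip} or Theorem~\ref{thm:nonbip}(2) with $d=k/2+1$. Note that $G$ has at least $2d$ vertices, and that in the bipartite case each part has at least $d$. For Theorem~\ref{thm:allmod}, put $d=k/2+2$. If $G$ has at least $2d$ vertices, use Theorem~\ref{thm:nonbip}(2) and (3). Otherwise Theorem~\ref{thm:dense}(2) gives all lengths from $3$ to $k+2$.
\end{proof}

\section{Maximum number of edges}\label{sec:edges}

We use the following case of a theorem of F\"uredi and Gunderson. For $\ell=3$ it is Mantel's theorem.

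\begin{theorem}[F\"uredi and Gunderson \cite{FG}]\label{thm:FG}
Let $\ell\geq3$ be odd and let $n\geq2\ell$. An $n$-vertex graph with at least $\lfloor n^2/4\rfloor$ edges and no cycle of length $\ell$ is isomorphic to $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
\end{theorem}

The reduction to 2-connected graphs below follows the one in \cite{BGLP}, with the case of equality added.

\begin{proof}[\bf Proof of Theorem~\ref{thm:turan}]
The least positive even integer congruent to $\ell$ modulo $k$ is $k+\ell=2a+2$. So $K_{a,n-a}$ has no cycle of length $\ell$ modulo $k$. Let $G$ be a graph with $n\geq2a+1$ vertices, at least $a(n-a)$ edges, and no such cycle. We show by induction on $n$ that $G\cong K_{a,n-a}$. Since $a\geq\ell$, the case $n=2a+1$ follows from Theorem~\ref{thm:FG}. Let $n\geq2a+2$.

Suppose that some vertex $v$ has degree at most $a$. By induction $G-v\cong K_{a,n-1-a}$, and so $v$ has degree exactly $a$. If $v$ has neighbors in both parts, then $G$ has a cycle of length $\ell$. If it has two neighbors in the larger part, then $G$ has a cycle of length $2a+2$. Hence $G\cong K_{a,n-a}$.

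It remains to rule out $\delta(G)\geq a+1$. Suppose first that $G$ is not 2-connected. Write $G$ as the union of two induced subgraphs $G_1,G_2$ that share exactly one vertex $z$ and have orders $n_1,n_2<n$. Then $\delta(G_i-z)\geq a$. If $n_i\leq2a$, then Theorem~\ref{thm:dense}(2) gives a cycle of length $\ell$ in $G_i-z$. So $n_1,n_2\geq2a+1$, and induction gives
\[
e(G)\leq a(n_1-a)+a(n_2-a)=a(n+1-2a)<a(n-a),
\]
a contradiction.

Thus $G$ is 2-connected, with $\delta(G)\geq a+1\geq(k+3)/2$ and $n\geq k+3$. As $k$ is odd, $G$ has no $k$ admissible cycles. By Theorem~\ref{thm:main}, $G$ is bipartite, and its smaller part has size $s$ with $a+1\leq s\leq k<2a$. Theorem~\ref{thm:bip}, with $d=a+1$, gives $s-1$ cycles of distinct even lengths. These lengths must be $4,6,\ldots,2s$, and they include $2a+2$, a contradiction.
\end{proof}

\end{document}
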